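\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ft}{\widetilde{f_t}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oproblem}[theorem]{Open Problem}

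\begin{document}

\title[The dimensions where Houston's conjecture holds]
{Houston's conjecture on excellent unfoldings holds exactly when $p-n$ divides $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58K15; Secondary 58K40, 58K65, 14C05}
\keywords{Image Milnor number, excellent unfoldings, strongly contractible germs, smoothable algebras}

\begin{abstract}
We determine the dimensions in which the image Milnor number $\mu_I$ controls the deformations of map germs $f:(\CC^n,S)\to(\CC^p,0)$, $n<p$. Houston's conjecture, that $\mu_I$-constant unfoldings of unstable corank one germs are excellent, is true if $p-n$ divides $p$. In every other pair of dimensions it is false, even for mono-germs. In the nice dimensions and in any corank, the same divisibility decides whether $\mu_I=0$ implies stability and whether $\mu_I$-constant unfoldings of unstable germs are good. We also show that divisibility does not give excellence in corank two, and we find all the dimensions with strongly contractible multi-germs of corank one.
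\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the deformation theory of $\eqA$-finite germs $f:(\CC^n,S)\to(\CC^p,0)$, $1\leq n<p$. Its subject is the \textit{image Milnor number} $\mu_I(f)$, the sum of the reduced Betti numbers of the image of a stable perturbation of $f$. One expects that $\mu_I$ vanishes only on stable germs (the \textit{weak Mond conjecture}). One also expects that nothing splits off in a family where $\mu_I$ is constant (\textit{Houston's conjecture}, posed in corank one in \cite[Conjecture 6.2]{H10}).

Our terminology is that of \cite{MN}. We call a germ \textit{admissible} if it is $\eqA$-finite and either it has corank (at most) one or $(n,p)$ are nice dimensions. These are the usual conditions that guarantee that $\mu_I$ is defined.
\medskip

For $p=n+1$, Giménez Conejero and Nuño-Ballesteros proved Houston's conjecture in \cite[Theorem 4.3]{GN1}, and the weak Mond conjecture for admissible germs in \cite[Theorem 2.15]{GN2}. For $p>n+1$, the best results we know are those of Giménez Conejero \cite{G}, in corank one. He found unstable germs with $\mu_I=0$, called \textit{strongly contractible}, and the dimensions where such mono-germs exist. He disproved Houston's conjecture for $(n,p)=(7,11)$, and gave a version of it with two additional hypotheses on the perturbations, \cite[Theorem 6.4]{G}. He also suggested that the integrality of $\frac{p}{p-n}$ should govern the existence of contractible instabilities, \cite[Open Problems 7.2 and 7.3]{G}. We prove that it governs both conjectures.

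\begin{main}
For any $1\leq n<p$, the following statements about germs $(\CC^n,S)\to(\CC^p,0)$ are equivalent:
\begin{enumerate}[\itshape(i)]
\item $p-n$ divides $p$;
\item every $\mu_I$-constant unfolding of an unstable $\eqA$-finite germ of corank one is excellent;
\item statement (ii) holds for mono-germs;
\item every $\mu_I$-constant unfolding of an unstable admissible germ, of any corank, is good;
\item every admissible germ with $\mu_I=0$, of any corank, is stable.
\end{enumerate}
\end{main}

In Section \ref{sec:mult} we split $\mu_I$ into non-negative numbers $\mu_k$ that are conserved in any corank, and we study the effect of adding a branch.

Section \ref{sec:smooth} contains the main step. In higher corank the multiple point spaces need not be complete intersections. We work instead on the locus where the fibres of a versal unfolding have maximal length, which carries a logarithmic tangent bundle, and we find critical points of the discriminant of the fibre algebra. Results on Hilbert schemes of points then give \textit{(v)}, see Theorem \ref{thm:wmc}.

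In Section \ref{sec:sc} we determine, for each number of branches, the dimensions with strongly contractible germs of corank one. We also give an example of corank two. This settles \cite[Open Problems 7.1 and 7.3]{G} and, for admissible germs, \cite[Open Problem 7.2]{G}.

Section \ref{sec:houston} treats Houston's conjecture and completes the proof of the Main Theorem. It includes a numerical correction valid for all $(n,p)$, a negative answer to \cite[Open Problem 7.4]{G}, and an example showing that ``good'' cannot be replaced by ``excellent'' in \textit{(iv)}. The questions we leave open are in Section \ref{sec:open}.

\section{Multiple points and homology of deformations}\label{sec:mult}

\subsection{General results}
Throughout the paper,
$$c=p-n,\qquad d_k=p-kc,\qquad \kappa=\lfloor p/c\rfloor .$$
Thus $c\mid p$ if, and only if, $d_\kappa=0$, and in that case $\kappa\geq2$. By \cite{Ma}, the dimensions are nice when $p\leq7c+8$ and $c\leq3$, or $p\leq7c+7$ and $c\geq4$. For a germ $f$ we write $s=|S|$, $Q(f)=\OO_{\CC^n,S}/f^*\mm_p\OO_{\CC^n,S}$ and $\delta(f)=\dim_\CC Q(f)$.

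We use the following standard facts, see \cite[Chapters 3--5 and 7]{MN}. A germ with algebra $Q$ is stable if, and only if, the map
\begin{equation}\label{eq:mather}
Q^n\oplus\CC^p\to Q^p,\qquad(\xi,\eta)\mapsto df\,\xi-\eta,
\end{equation}
is onto. In that case the vectors $\eta$ occurring in the kernel form the tangent space of the isosingular locus $\operatorname{Iso}(f)$. The pairs $(\xi,0)$ in the kernel are the derivations of $Q$. Hence a stable germ satisfies
\begin{equation}\label{eq:iso}
0\leq\dim\operatorname{Iso}(f)=p-c\,\delta(f)-\dim\Der Q(f).
\end{equation}
The perturbations of an admissible germ have finitely many instabilities, and the general member of a versal unfolding is locally stable. In corank one and in the nice dimensions, the stable types give a finite Whitney stratification, and stable mono-germs are weighted homogeneous, with positive weights, in suitable coordinates \cite[Theorem 7.6]{MN}.

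Let $F(x,b)=(f_b(x),b)$ be an unfolding of an admissible germ $f$. We fix a closed Milnor ball $Y\subset\CC^p$ for $f$, take $b$ small and put $m_b(y)=|f_b^{-1}(y)|$. Euler characteristics are taken with compact supports.

\begin{definition}
For $1\leq k\leq\kappa$, let
$$e_k(f_b)=(-1)^{d_k}\left(\int_Y\binom{m_b}{k}\,d\chi-\binom sk\right).$$
We write $\mu_k(f)$ for its value on a stable perturbation, and $\mu_k(f_b;y)$ for the number $\mu_k$ of the germ of $f_b$ at $f_b^{-1}(y)$.
\end{definition}

The next lemma is essentially known. In corank one it can be found in \cite{H10} and \cite[Theorem 4.1 and Lemma 5.2]{G}. The perversity used in the proof is due to Houston, see \cite{LPZ}. We include the argument because we need multi-germs of any corank.

\begin{lemma}\label{lem:cons}
For an admissible germ $f$ and $k\leq\kappa$:
\begin{enumerate}[\itshape(i)]
\item $e_k(f_b)\geq0$;
\item $\mu_k(f)=e_k(f_b)+\sum_{y\in Y}\mu_k(f_b;y)$;
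\item $\mu_I(f)=\sum_{k=2}^{\kappa}\mu_k(f)+\binom{s-1}{\kappa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(i)} By curve selection we may assume that $b\in\CC$. The sheaf $\mathcal A^k=\Lambda^kF_*\QQ$ has stalks of dimension $\binom{m_b(y)}k$. It is a direct summand of the direct image of the constant sheaf on the $k$-fold fibre product of $F$, which is defined by $(k-1)p$ equations in $\CC^{nk+1}$. Therefore $\mathcal A^k[d_k+1]$ satisfies the cosupport condition (see \cite{Di} for perverse sheaves). Its support has dimension at most $d_k+1$, since $d_k\geq0$ and each $f_b$ is stable off a finite set. So it is perverse.

Its vanishing cycles for the function $b$ are supported at the origin, because $F$ is a trivial unfolding near the other points of $Y\times\{0\}$. Thus they lie in a single degree. It follows that $H^*(Y\times\{b\};\mathcal A^k)$ consists of $\Lambda^k\QQ^S$ in degree zero and a further space in degree $d_k$. The dimension of the latter is $e_k(f_b)$.

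\textit{(ii)} Perturb $f_b$ slightly to a stable map. The integral does not change outside small balls around the instabilities. In the ball around $y$ it increases by $(-1)^{d_k}\mu_k(f_b;y)$.

\textit{(iii)} If $f_b$ is stable then $m_b\leq\kappa$, and the exterior product with $1$ gives an exact sequence
$$0\to\QQ_{\im f_b}\to\mathcal A^1\to\dots\to\mathcal A^\kappa\to0$$
on $Y\times\{b\}$. Consider its spectral sequence, with terms $H^q(\mathcal A^k)$. A differential starting at $(k,d_k)$ ends at $(k+j,d_k-j+1)$, and that term is zero because $d_k-j+1>d_{k+j}$. The row $q=0$ is the truncated Koszul complex $\Lambda^1\QQ^S\to\dots\to\Lambda^\kappa\QQ^S$, with the last term enlarged by $\mu_\kappa(f)$ dimensions if $d_\kappa=0$. The total cohomology of the truncated complex has dimension $1+\binom{s-1}\kappa$. Finally $\mu_1=0$, since the source is a union of $s$ balls.
\end{proof}

When $c\mid p$, the number $e_\kappa$ is given by a finite sum:
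\begin{equation}\label{eq:top}
e_\kappa(f_b)=\sum_{y\in Y}\binom{m_b(y)}\kappa-\binom s\kappa .
\end{equation}

The following lemma plays the role of a result of \cite[Section 4]{GN1} for $p=n+1$ in corank one.

\begin{lemma}\label{lem:branch}
Let $g$ be admissible and let $f$ consist of $s\geq1$ of its branches, but not all of them. Then $\mu_k(g)\geq\mu_k(f)$ for every $k\leq\kappa$. If $c\mid p$, $s\leq\kappa-2$ and $\mu_I(f)>0$, one of these inequalities is strict.
\end{lemma}
\begin{proof}
Translate the additional branches off the origin. This shows that $f$ is a germ of a perturbation of $g$, and Lemma \ref{lem:cons} gives the inequalities. By the same argument, and a small linear perturbation, we may assume for the second statement that there is one additional branch and that it is an immersion. Write its image as $\ell^{-1}(0)$, with $\ell:(\CC^p,0)\to(\CC^c,0)$ a submersion.

Suppose that all the inequalities are equalities. Let $f_b$ be a stable perturbation of $f$, and let $g_{b,v}$ consist of $f_b$ and the inclusion of $\ell^{-1}(v)$. Here $|v|\leq\varepsilon$ and $|b|\ll\varepsilon\ll1$. For $k<\kappa$, the sheaf $\mathcal A^{k+1}$ of $g_{b,v}$ is the direct sum of the sheaf $\mathcal A^{k+1}$ of $f_b$ and the restriction to $\ell^{-1}(v)$ of the sheaf $\mathcal A^k$ of $f_b$. By the proof of Lemma \ref{lem:cons}, both summands contribute non-negatively to $e_{k+1}(g_{b,v})\leq\mu_{k+1}(g)$. The first one already contributes $\mu_{k+1}(f)=\mu_{k+1}(g)$. Hence
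\begin{equation}\label{eq:slices}
\int_{Y\cap\ell^{-1}(v)}\binom{m_b}k\,d\chi=\binom sk\qquad\text{for all }|v|\leq\varepsilon.
\end{equation}

For $k=\kappa-1$, the left side is a finite sum and the right side is zero. So $m_b<\kappa-1$ on $\{|\ell|\leq\varepsilon\}$. The $\kappa$-fold points of $f_b$ tend to the origin with $b$, so there are none, and $\mu_\kappa(f)=0$.

For any $k<\kappa$, Fubini's theorem and \eqref{eq:slices} show that the integral of $\binom{m_b}k$ on $Y\cap\{|\ell|\leq\varepsilon\}$ is $\binom sk$. The same is true for $b=0$, since the part $0<|\ell|\leq\varepsilon$ is a stratified product with $(0,\varepsilon]$. By Thom's isotopy lemma, the integral on $Y\cap\{|\ell|>\varepsilon\}$ is the same for $f_b$ and for $f$. Thus $\mu_k(f)=e_k(f_0)=0$. We obtain $\mu_I(f)=0$, a contradiction.
\end{proof}

\subsection{Corank one}
Here we also have the multiple point spaces $D^k(f)$, given by divided differences or by equivalent $\Sigma_k$-invariant equations. As a set, $D^k(f)$ consists of the $k$-tuples of points of one fibre in which no point occurs more often than its multiplicity. For $\sigma\in\Sigma_k$ with $l$ cycles, let $D^k(f)^\sigma$ be the fixed space and $d_k^\sigma=d_k-k+l$.

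We recall the Marar--Mond criterion \cite{MM,H10}. A finite germ of corank one is $\eqA$-finite if, and only if, $D^k(f)$ is empty or an \textsc{icis} of dimension $d_k$ for $k\leq\kappa$, and $D^k(f)\subseteq S^k$ for $k>\kappa$. In that case $D^k(f)^\sigma$ is empty or an \textsc{icis} of dimension $d_k^\sigma$ if $d_k^\sigma\geq0$, and it lies in $S^k$ otherwise. For a stable map all these spaces are smooth, and they are empty if $d_k^\sigma<0$.

As in \cite[Proposition 2.4 and Lemma 4.4]{G}, we have
\begin{equation}\label{eq:char}
e_k(f_b)=\frac1{k!}\sum_{\sigma\in\Sigma_k}(-1)^{d_k^\sigma}\Big(\chi\big(D^k(f_b)^\sigma\big)-\chi\big(D^k(f)^\sigma\big)\Big).
\end{equation}
Indeed, $\sgn\sigma=(-1)^{d_k-d_k^\sigma}$, and the sum of $\sgn$ over the stabiliser of a tuple is $1$ if its entries are distinct and $0$ otherwise. A term with $d_k^\sigma\geq0$ measures the vanishing homology of a deformation of an \textsc{icis}, so it is non-negative. For stable $f_b$ it is the Milnor number of $D^k(f)^\sigma$.

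\section{Smoothable algebras and the weak Mond conjecture}\label{sec:smooth}

A finite $\CC$-algebra is \textit{smoothable} if it is a flat limit of reduced algebras. A product of smoothable algebras is smoothable. A local algebra is smoothable in each of these cases:
\begin{enumerate}[(S1)]
\item its embedding dimension is at most two \cite{Fo};
\item its length is at most $8$ and its Hilbert function is not $(1,4,3)$ \cite{CEVV};
\item its embedding dimension is at most three and its length is at most $11$ \cite{DJNT}.
\end{enumerate}
We say that a finite algebra \textit{fits} if each local factor has a presentation with at most $c$ more relations than generators. The next lemma is in the spirit of \cite{DG}.

\begin{lemma}\label{lem:adj}
Let $A_\lambda$ be a flat family of finite algebras such that $A_0$ is a quotient of $Q(f)$ and $A_\lambda$ fits for $\lambda\neq0$. Then $f$ has arbitrarily small perturbations whose germ over the origin has algebra $A_\lambda$, $\lambda\neq0$. In particular, a smoothable quotient of length $k$ gives perturbations with a point that has $k$ preimages.
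\end{lemma}
\begin{proof}
Lifting the coordinates, we embed the family $\operatorname{Spec}A_\lambda$ in the source. Let $g_1,\dots,g_N$ generate its ideal. By flatness, $f$ extends to a family $f_\lambda$ with components in this ideal. Consider $f_\lambda+\sum b_jg_j$, with $b_j\in\CC^p$. For $\lambda\neq0$, the ideal of $\operatorname{Spec}A_\lambda$ needs at most $n+c=p$ generators at each point. So, for general $b_j$, the $p$ components generate it there. They have no other common zero, because $p>n$.
\end{proof}

Vanishing cycles of a hypersurface can be counted as critical points of its equation off the zero fibre \cite{Si,DM}, and this is how the case $c=1$ is proved in \cite{GN2}. For $c>1$ the image is not a hypersurface, so we apply that idea to another function on another space.

\begin{proposition}\label{prop:key}
Let $f$ be admissible and unstable. If $Q(f)$ is smoothable and $k=\delta(f)\leq\kappa$, then $\mu_k(f)>0$.
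\end{proposition}
\begin{proof}
If $s=k$, all the branches are immersions. Their intersection is an \textsc{icis} of dimension $d_k$, which is singular because $f$ is unstable, and $\mu_k(f)$ is its Milnor number. From now on, $s<k$.

Take a versal unfolding $F$, with $b\in\CC^d$, and a locally stable representative whose fibres have length at most $k$. Let $Z^\circ\subset\CC^p\times\CC^d$ be the set of points with $k$ preimages. It is a manifold of dimension $d_k+d$. Its closure $Z$, with the reduced structure, contains the origin by Lemma \ref{lem:adj}. All the fibres over $Z$ have length $k$, so
$$\cQ=\OO_{\CC^n\times Z}/(f_b(x)-y)$$
is a free $\OO_Z$-algebra of rank $k$. Let $h\in\OO_Z$ be the determinant of its trace form in some basis. Then $Z^\circ=\{h\neq0\}$ and $h(0)=0$. Denoting by $Z_b^\circ\subset Y$ the fibre over $b$, we have $\mu_k(f)=(-1)^{d_k}\chi(Z_b^\circ)$ for general $b$.
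\medskip

\textit{Step 1: a logarithmic tangent bundle.} By versality, the map
$$\cQ^n\oplus\OO_Z^p\oplus\OO_Z^d\to\cQ^p,\qquad(\xi,\eta,v)\mapsto\frac{\partial f_b}{\partial x}\xi+\frac{\partial f_b}{\partial b}v-\eta,$$
is onto. Its kernel $E$ is a vector bundle on $Z$ of rank $d_k+d$. Over $Z^\circ$, the projection to $(\eta,v)$ identifies $E$ with the tangent bundle.

A section of $E$ therefore gives a derivation $\zeta=(\eta,v)$ of $\OO_Z$. It also gives a derivation $\xi\partial_x+\zeta$ of $\cQ$ that extends $\zeta$. These derivations commute with the trace, as one sees on $Z^\circ$. If $a$ is the matrix that expresses the derivatives of the basis of $\cQ$ in that basis, we get $\zeta(h)=2\tr(a)\,h$. Hence $\alpha=2\tr(a)$ is a holomorphic section of $E^*$ that extends $dh/h$.

At a point $z=(y,b)\in Z$ we have the following.
\begin{enumerate}[(a)]
\item The projection $v:E_z\to\CC^d$ is onto if, and only if, $f_b$ is stable at $y$. This follows from \eqref{eq:mather}.
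\item If $f_b$ is stable at $y$ and $h(z)=0$, then $\alpha(\xi,0,0)\neq0$ for some $(\xi,0,0)\in E_z$. Indeed, $\alpha(\xi,0,0)$ is twice the trace of the derivation $\xi$ of the fibre algebra. This algebra has a non-reduced local factor, which is positively graded, and we take its Euler derivation.
\end{enumerate}
\medskip

\textit{Step 2: critical points exist.} Let $C\subseteq Z$ be the locus where $(v,\alpha):E_z\to\CC^{d+1}$ is not onto. It contains the origin, by (a). If $d_k=0$, then $C=Z$. Otherwise $C$ is given by the maximal minors of a $(d+1)\times(d_k+d)$ matrix, so it has codimension at most $d_k$. In both cases $\dim_0C\geq d$.

By (a) and (b), a point where $f_b$ is stable lies in $C$ if, and only if, it is a critical point of $h$ on $Z_b^\circ$. For $b=0$ such points do not accumulate at the origin: along a curve of them $h$ would be a non-zero constant, whereas $h(0)=0$. Thus $(C,0)\to(\CC^d,0)$ is finite, and hence surjective. So, for general $b$, the function $h$ has a finite non-empty critical set on $Z_b^\circ$, which tends to the origin with $b$. If $d_k=0$, this says that $Z_b^\circ\neq\varnothing$ and we are done.
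\medskip

\textit{Step 3: counting.} Assume that $d_k>0$. At a point of $Z$ with $b=0$, $y\in\partial Y$ and $h=0$, the map
$$\big(d\|y\|^2(\eta),\,\alpha\big):\ker v\to\mathbb R\times\CC$$
is onto, by (b) and because $\partial Y$ is transverse to the strata of $f$. This is an open condition. So there is $\varepsilon>0$ such that $h$ is a submersion on $Z_b^\circ\cap\partial Y\cap\{|h|\leq\varepsilon\}$ for all small $b$.

Hence $h$ maps $Z_b^\circ\cap\{|h|\leq\varepsilon\}$ properly to the punctured closed disc, submersively on $\partial Y$, and with isolated critical points. The punctured disc has $\chi=0$, so comparing special and general fibres gives
$$\chi\big(Z_b^\circ\cap\{|h|\leq\varepsilon\}\big)=(-1)^{d_k}\sum_y\mu\big(h|_{Z_b^\circ};y\big).$$
The remaining part $Z_b^\circ\cap\{|h|>\varepsilon\}$ does not depend on the small parameter $b$, by Ehresmann's theorem. Its Euler characteristic is zero, since for $b=0$ there are no critical points and $\chi(Z_0^\circ)=\binom sk=0$. Therefore $\mu_k(f)=\sum_y\mu(h|_{Z_b^\circ};y)>0$.
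\end{proof}

\begin{theorem}\label{thm:wmc}
Assume that $c\mid p$. An admissible germ $f$ is stable if, and only if, $\mu_I(f)=0$.
\end{theorem}
\begin{proof}
Stable germs have $\mu_I=0$, and the case $c=1$ is \cite[Theorem 2.15]{GN2}. Let $c\geq2$ and $\mu_I(f)=0$. Then $s\leq\kappa$ and every $\mu_k(f)$ vanishes. By Lemmas \ref{lem:cons} and \ref{lem:adj} and by \eqref{eq:top}, a smoothable quotient of $Q(f)$ of length $k$ satisfies
\begin{equation}\label{eq:bound}
\binom k\kappa\leq\binom s\kappa\leq1.
\end{equation}
If $Q(f)$ is smoothable, then $\delta(f)\leq\kappa$ and $f$ is stable by Proposition \ref{prop:key}.

Suppose that $Q(f)$ is not smoothable. By Lemma \ref{lem:branch} we may replace $f$ by one branch, whose algebra $Q$ is not smoothable. Its corank is at least three, so the dimensions are nice. Now $s=1$, and \eqref{eq:bound} says that smoothable quotients of $Q$ have length less than $\kappa$. By (S2), $Q$ has length at least $8$ and $\kappa\geq8$.

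We shall deform a quotient of the algebra of $f$, or of a perturbation of $f$, to algebras $A$ of length $7$ that fit and satisfy
$$\dim\Der A>p-7c.$$
This is enough. Lemma \ref{lem:adj} gives a germ of a perturbation with algebra $A$, and it is unstable by \eqref{eq:iso}. It has $\mu_7>0$ by (S2) and Proposition \ref{prop:key}, which contradicts Lemma \ref{lem:cons}.

We may deform in several steps, since specialisation in the Hilbert scheme is transitive. Every linear map from $\mm/\mm^2$ to the socle of a local algebra defines a derivation. Algebras with Hilbert function $(1,4,2)$ correspond, by apolarity, to pencils of quadrics in four variables. A general pencil is diagonalisable, so all these algebras deform to
$$B=\CC[x_1,\dots,x_4]\Big/\Big(x_ix_j\ (i\neq j),\ \ x_4^2+\sum_{i\leq3}a_ix_i^2,\ \ \sum_{i\leq3}a_i'x_i^2\Big),$$
with general $a_i,a_i'$.
\medskip

\textit{Case $c\geq4$.} Here $p-7c\leq7$ and $\kappa=8$. A quotient of $Q$ of length $8$ is not smoothable, so it has Hilbert function $(1,4,3)$. Thus $Q$ has a quotient with Hilbert function $(1,4,2)$. We take $A=B$, which has eight relations and $\dim\Der B\geq4\cdot2=8$.
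\medskip

If $c=2$ or $c=3$, then $\kappa\leq11$. By (S3), corank three would give a smoothable quotient of length $11$, so the corank is at least four. We perturb $f$ so that it has corank exactly four and a general $2$-jet. Then $Q/\mm^3$ is defined, modulo cubics, by $4+c$ general quadrics in four variables.
\medskip

\textit{Case $c=3$.} Here $p\leq27$, so $p-7c\leq6$. Again there is a quotient with Hilbert function $(1,4,2)$. Replace $x_4^2$ by $x_4^2-\lambda x_4$ in $B$. For $\lambda\neq0$ we obtain
$$A=\CC\times\CC[x_1,x_2,x_3]\Big/\Big(x_1x_2,\ x_1x_3,\ x_2x_3,\ \sum_{i\leq 3} a_i'x_i^2\Big).$$
It has length $7$, so the family is flat, and it fits. The socle gives $3\cdot2$ derivations and the grading gives another one. So $\dim\Der A\geq7$.
\medskip

\textit{Case $c=2$.} Here $p-7c\leq8$. The six general quadrics are apolar to a general $\mathbb P^3$ of quadrics. The quadrics of rank at most two form a variety of codimension $3$ and degree $10$, so this $\mathbb P^3$ contains two of them. Their pencil defines a quotient of $Q$ with Hilbert function $(1,4,2)$. Moving the four linear factors to general position deforms it to
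$$\CC[x_1,\dots,x_4]/(x_1^2,\ x_2^2,\ x_3^2,\ x_4^2,\ x_1x_3,\ x_1x_4,\ x_2x_3,\ x_2x_4).$$
Replacing $x_3^2$ by $x_3^2-\lambda x_4$, we obtain
$$A=\CC[x_1,x_2,x_3]/(x_1^2,\ x_2^2,\ x_1x_3,\ x_2x_3,\ x_3^4),$$
which has length $7$ and fits. The socle $\langle x_1x_2,x_3^3\rangle$ gives six derivations, and the $x_i\partial_{x_i}$ give three more. So $\dim\Der A\geq9$.
\end{proof}

\section{Strongly contractible germs}\label{sec:sc}

A germ of corank one is \textit{strongly contractible} if it is $\eqA$-finite and unstable, $s\leq\kappa$, and $D^k(f)$ is smooth of dimension $d_k$ for $k\leq\kappa$. By \cite[Theorem 5.6 and Remark 3.12]{G}, these are the unstable germs of corank one with $\mu_I=0$, and their stable perturbations have contractible image. The case $s=1$ of the next result is \cite[Theorem 3.18]{G}.

\begin{theorem}\label{thm:sc}
There is a strongly contractible germ of corank one with $s\geq1$ branches if, and only if,
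$$\kappa+1-d_\kappa\leq s\leq\kappa.$$
In particular, such germs exist for some $s$ if, and only if, $c\nmid p$.
\end{theorem}
\begin{proof}
Consider a germ of corank one whose branches have multiplicities $\delta_1,\dots,\delta_s$. Take a point of $D^\kappa\cap S^\kappa$ in which the $i$-th point of $S$ occurs $k_i\leq\delta_i$ times. There, the fibre of the map from $D^\kappa$ to the target is the product of the schemes
$$\Big\{(y_1,\dots,y_{k_i}):\ \textstyle\prod_j(y-y_j)\text{ divides }y^{\delta_i}\Big\}.$$
The equations have no linear part if $k_i<\delta_i$. If $k_i=\delta_i$, their only linear part is $\sum y_j$. So the fibre has embedding dimension $\kappa-|\{i:k_i=\delta_i\}|$.

If $f$ is strongly contractible, then $\delta(f)>\kappa$ by Proposition \ref{prop:key}. Hence such a point exists and some $k_i<\delta_i$. As $D^\kappa(f)$ is smooth, $d_\kappa\geq\kappa-s+1$.

Conversely, choose positive $\delta_i$ with sum $\kappa+1$, and a stable germ $G:(\CC^N,S)\to(\CC^{N+c},0)$ of corank one with these multiplicities, $N\geq n$. At each point of $D^\kappa(G)\cap S^\kappa$, the differential of $D^\kappa(G)\to\CC^{N+c}$ has a kernel of dimension $\kappa-s+1$. Its image therefore has codimension $\kappa c+\kappa-s+1\leq p$. So a general linear subspace $L$ of dimension $p$ is transverse to this map, and then to the maps $D^k(G)\to\CC^{N+c}$ for all $1\leq k\leq\kappa$.

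The image of $D^{\kappa+1}(G)$ has codimension $(\kappa+1)c>p$, so $L$ meets it only at the origin. Let $f:G^{-1}(L)\to L$ be the restriction of $G$. Then $D^k(f)$ is smooth for $k\leq\kappa$ and $\varnothing\neq D^{\kappa+1}(f)\subseteq S^{\kappa+1}$. Thus $f$ is strongly contractible.
\end{proof}

\begin{example}\label{ex:phi}
Write $w=(x,y)$ and $q(w)=(x^2,xy,y^2,0,0,0)$. Let $M(u)$ be the $6\times2$ matrix with rows $(u_1,u_2)$, $(0,0)$, $(u_3,u_4),\dots,(u_9,u_{10})$. The map
$$\Phi:\CC^{12}\to\CC^{16},\qquad\Phi(u,w)=\big(u,\ q(w)+M(u)w\big),$$
is the usual stable germ with algebra $\CC[x,y]/(x,y)^2$ and $c=4$.

Let $V\subset\CC^{10}$ be a general linear subspace of dimension at least $5$. We claim that $V\times\CC^6$ is transverse to the strata of $\Phi$ off the origin. Where $u\neq0$, this follows from Sard's theorem. The other points of the image are the ordinary double points $\Phi(0,\pm w)$. There, the tangent space of the stratum projects onto $K_w=\{u:M(u)w\in\im dq_w\}$, which has codimension four and depends only on $[w]\in\mathbb P^1$. The condition $V+K_w\neq\CC^{10}$ has codimension $\dim V-3\geq2$ on $V$, which proves the claim.

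For $w\neq0$, the points $(u,w_0\pm w)$ have the same image if, and only if, $(dq_{w_0}+M(u))w=0$. Scaling $w$ gives a free $\CC^*$-action on these pairs. So, if $m(\cdot)$ is the number of preimages under $\Phi$,
\begin{equation}\label{eq:zero}
\int_{(V+v)\times\CC^6}\binom m2\,d\chi=0\qquad\text{for every }v\in\CC^{10}.
\end{equation}
By weighted homogeneity, such global integrals agree with the local ones when $v$ is small.

Take $\dim V=5$. The restriction of $\Phi$ to $V\times\CC^2$ is an $\eqA$-finite germ $(\CC^7,0)\to(\CC^{11},0)$ of corank two. It is unstable, as $\delta=3>\kappa=2$. A general translate of $V$ gives a stable perturbation, so $\mu_I=\mu_2=0$ by \eqref{eq:zero}. The image of this perturbation is homotopy equivalent to a wedge of spheres \cite[Theorem 4.24]{H97}, hence it is contractible. This solves \cite[Open Problem 7.1]{G}.
\end{example}

\section{Houston's conjecture on excellent unfoldings}\label{sec:houston}

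\begin{definition}[cf. \cite{Ga}]
Let $F=(f_t,t)$ be a one-parameter unfolding of $f$ with $f_t(S)=\{0\}$, and let $\ft$ be the germ of $f_t$ at $S$. We say that $F$ is \textit{$\mu_I$-constant} if $\mu_I(\ft)$ does not depend on $t$. It is \textit{good} if, for a finite representative, $f_t^{-1}(0)=S$ and $f_t$ is stable off the origin. It is \textit{excellent} if, moreover, $f_t$ has no \textit{$0$-stable} point off the origin, that is, no stable germ with zero-dimensional isosingular locus.
\end{definition}

In Houston's conjecture $f$ has to be unstable. For example, $(x,y^2,(x+t)y)$ has $\mu_I=0$ for all $t$, and its cross-cap leaves the origin.

The germs $f$ and $\ft$ have the same number of branches. So Lemmas \ref{lem:cons} and \ref{lem:branch} show that a $\mu_I$-constant unfolding satisfies, for all $k\leq\kappa$ and $y\neq0$,
\begin{equation}\label{eq:const}
e_k(f_t)=0,\qquad\mu_k(f_t;y)=0,\qquad\mu_k(f_t;0)=\mu_k(\ft)=\mu_k(f).
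\end{equation}

\begin{theorem}\label{thm:good}
Assume that $c\mid p$. A $\mu_I$-constant unfolding of an unstable admissible germ is good, and $f_t$ has no $\kappa$-fold point off the origin. If $c>(\kappa-2)^2$, the unfolding is excellent.
\end{theorem}
\begin{proof}
By \eqref{eq:top} and \eqref{eq:const}, $\sum_y\binom{m_t(y)}\kappa=\binom s\kappa$. Since $m_t(0)\geq s$, we get $m_t(y)<\kappa$ for $y\neq0$. Hence $\mu_I(f_t;y)=0$, and $f_t$ is stable at $y$ by Theorem \ref{thm:wmc}.

If $s\geq\kappa-1$, the same equality gives $m_t(0)=s$. Suppose that $s\leq\kappa-2$ and $m_t(0)>s$. Theorem \ref{thm:wmc} gives $\mu_I(\ft)=\mu_I(f)>0$. By Lemma \ref{lem:branch}, $\mu_k(f_t;0)>\mu_k(\ft)$ for some $k$, contradicting \eqref{eq:const}. So the unfolding is good.

By \eqref{eq:iso}, a $0$-stable point whose algebra $A$ has length $k$ satisfies
$$(\kappa-k)c=\dim\Der A\leq(k-1)^2.$$
If $c>(\kappa-2)^2$, this forces $k=\kappa$ and $\Der A=0$. Then $A$ is reduced and the point is a $\kappa$-fold point, which we have excluded off the origin.
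\end{proof}

In corank one we get excellence whenever $c\mid p$. In the remaining dimensions it is enough to control the finite set $D^{\kappa+1}$. The use of the fixed spaces to locate the $0$-stable points comes from \cite[Section 5]{H10}.

\begin{theorem}\label{thm:exc}
Let $F$ be a $\mu_I$-constant unfolding of an unstable $\eqA$-finite germ $f$ of corank one. Then $F$ is excellent in each of the following cases:
\begin{enumerate}[\itshape(a)]
\item $c\mid p$;
\item $D^{\kappa+1}(f_t)=D^{\kappa+1}(f)$ as sets, for all small $t$.
\end{enumerate}
By semicontinuity, (b) holds if the length of $D^{\kappa+1}(\ft)$ is constant.
\end{theorem}
\begin{proof}
We first prove that $F$ is good and that
\begin{equation}\label{eq:base}
D^k(f_t)\cap S^k=D^k(f)\cap S^k\qquad\text{for }k\leq\kappa.
\end{equation}
The inclusion $\subseteq$ always holds. In case \textit{(a)}, $F$ is good by Theorem \ref{thm:good}. In case \textit{(b)}, the germs of $f_t$ off the origin have $\delta\leq\kappa$, so they are stable by \eqref{eq:const} and Proposition \ref{prop:key}.

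Suppose that $\delta=\delta(f)\leq\kappa$. Then $\mu_\delta(\ft)=\mu_\delta(f)>0$, so $\delta(\ft)\geq\delta$. By semicontinuity of the length, each branch has constant multiplicity and $f_t^{-1}(0)=S$. This gives both claims.

Suppose that $\delta>\kappa$. Then each point of $D^k(f)\cap S^k$ extends to a point of $D^\kappa(f)$, and further to a point of $D^{\kappa+1}(f)$. In case \textit{(b)} this gives \eqref{eq:base}. Moreover, an additional preimage of $0$ would give a point of $D^{\kappa+1}(f_t)$ outside $S^{\kappa+1}$, so $F$ is good. In case \textit{(a)}, $D^\kappa(f)$ is a zero-dimensional complete intersection, so $D^\kappa(f_t)$ has a point near each of its points. Such a point lies over the origin. Otherwise it would give a stable germ with $\delta\geq\kappa$, which is a $\kappa$-fold point by \eqref{eq:iso}. Hence it lies in $S^\kappa$, and \eqref{eq:base} follows.
\medskip

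Now we apply \eqref{eq:char} to $e_k(f_t)=0$. If $d_k^\sigma<0$, then $D^k(f_t)^\sigma$ lies over the instabilities, hence in $S^k$. By \eqref{eq:base}, the corresponding term vanishes. The other terms are non-negative, so they vanish too. In particular, if $d_k^\sigma=0$, the finite set $D^k(f_t)^\sigma$ has as many points as its subset $D^k(f)^\sigma$. So it lies in $S^k$.

A $0$-stable point with multiplicities $k_1,\dots,k_l$ is the image of a point of $D^k(f_t)^\sigma$, where $k=\sum k_i\leq\kappa$ and $\sigma$ has cycles of lengths $k_i$. By \eqref{eq:iso}, $d_k^\sigma=0$. Therefore the point is the origin.
\end{proof}

\begin{remark}
The inclusion $D^{\kappa+1}(f_t)\subseteq D^{\kappa+1}(f)$ is necessary for goodness, but it cannot replace \textit{(b)}. Consider the bi-germs from $\CC^3$ to $\CC^5$ with branches
$$\big(x_1,\ x_2,\ y^2,\ (x_1+t)y,\ x_2y\big)\qquad\text{and}\qquad\big(0,\ z_1,\ z_1^2,\ z_2,\ z_3\big).$$
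The first branch is stable. For every $t$, the two branches meet along the node $\{x_1=0,\ y^2=x_2^2\}$, so $\mu_I(\ft)=1$. For $t\neq0$ we have $D^3(f_t)=\varnothing$, and the cross-cap, which is $0$-stable, has moved to $x_1=-t$.

This family has neither strongly contractible instabilities nor unexpected homology in the sense of \cite[Definition 5.8]{G}. So the two hypotheses of \cite[Theorem 6.4]{G} do not suffice for multi-germs in these dimensions. We have not used that theorem.
\end{remark}

\begin{theorem}\label{thm:counter}
If $c\nmid p$, there is an unstable $\eqA$-finite mono-germ $(\CC^n,0)\to(\CC^p,0)$ of corank one with a $\mu_I$-constant unfolding that is not good. If $p<2n$, it can be chosen with $\mu_I>0$.
\end{theorem}
\begin{proof}
Put $r=d_\kappa$, so that $1\leq r<c$ and $n=(\kappa-1)c+r$. We use source coordinates $(u,y)$, where $u=(x,z)$, $x=(x_{ij})_{1\leq i\leq c,\,1\leq j<\kappa}$ and $z\in\CC^{r-1}$. Take general quadratic forms $q_j(u)$ and a large integer $N$, and set
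\begin{gather*}
P=y^{\kappa+1}+\sum_{j=1}^{\kappa-1}q_j(u)y^j,\qquad R_i=\sum_{j=1}^{\kappa-1}x_{ij}y^j+a_iy^\kappa,\\
(a_1,\dots,a_c)=\big(z_1^N,\dots,z_{r-1}^N,\ P^N(P-t),\ 0,\dots,0\big).
\end{gather*}
Let $f_t=(u,P,R_1,\dots,R_c)$, and let $g$ be the same map with all $a_i=0$.

We claim that $D^k(g)$ is an \textsc{icis} of dimension $d_k$ for $2\leq k\leq\kappa$. Its equations are the divided differences of $P$ and of the $R_i$, of orders $1,\dots,k-1$. Those of $R_i$ do not involve the $q_j$, and they are unitriangular in $x_{i1},\dots,x_{i,k-1}$. Those of $P$ are unitriangular in the values $q_1(u),\dots,q_{k-1}(u)$, which vary freely with the forms $q_j$ when $u\neq0$. By Sard's theorem, the equations have maximal rank on $D^k(g)\cap\{u\neq0\}$.

At a point with $u=0$ other than the origin, $y_1,\dots,y_k$ are distinct $(\kappa+1)$-th roots of a non-zero number. There the differentials of the equations from $P$ are independent combinations of the $dy_j$, and the others are independent combinations of the $dx_{ij}$. This proves the claim.

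The equations can be chosen $\Sigma_k$-invariant, so they keep maximal rank on the fixed subspace of any $\sigma$. Thus $D^k(g)^\sigma$ is also an \textsc{icis} when $d_k^\sigma\geq0$. By finite determinacy, for large $N$ these germs are isomorphic to $D^k(\ft)^\sigma$ for every $t$.

The $a_i$ are constant on the fibres of $(u,P)$, which have length $\kappa+1$. So a fibre of $f_t$ has length $\kappa+1$ exactly when $x=0$ and all the $a_i$ vanish, that is, when $u=0$ and $P\in\{0,t\}$. By the Marar--Mond criterion, $f_0$ is $\eqA$-finite and unstable. By \eqref{eq:char}, $\mu_I(\ft)$ is constant. For $t\neq0$, the point $(0,t,0)$ has $\kappa+1$ preimages, so it is an instability off the origin.

Finally, if $p<2n$, then $\kappa\geq2$, $d_2\geq1$ and the first divided difference of $P$ has no linear part. So $D^2(f_0)$ is singular, and $\mu_2(f_0)>0$ by \eqref{eq:char}.
\end{proof}

\begin{remark}
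In this family $D^{\kappa+1}(f_t)$ contains a free orbit for $t\neq0$. It therefore has alternating homology, whereas the corresponding space of a stable unfolding has none. This is unexpected homology in the sense of \cite[Definition 5.8]{G}. So mono-germs do have deformations with unexpected homology whenever $c\nmid p$, and the statement in \cite[Open Problem 7.4]{G} is false.
\end{remark}

\begin{proof}[Proof of the Main Theorem]
If $c\mid p$, Theorems \ref{thm:exc}, \ref{thm:good} and \ref{thm:wmc} give \textit{(ii)}--\textit{(v)}. If $c\nmid p$, Theorem \ref{thm:counter} disproves \textit{(ii)}--\textit{(iv)} and Theorem \ref{thm:sc} disproves \textit{(v)}.
\end{proof}

One would like to remove the corank hypothesis from \textit{(ii)}. This is not possible, even in the nice dimensions.

\begin{example}\label{ex:corank2}
Let $(n,p)=(12,16)$, so $c=\kappa=4$. In Example \ref{ex:phi}, take $\dim V=6$. Let $f$ be the bi-germ formed by $\Phi$ and the inclusion of $L=V\times\CC^6$. It is $\eqA$-finite, because $L$ is transverse to the strata of $\Phi$ off the origin. A general translate $L_v=(V+v)\times\CC^6$ gives a stable perturbation, and
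$$\mu_{k+1}(f)=\int_{L_v}\binom mk\,d\chi-\binom1k,\qquad k=1,2,3.$$
This is zero for $k=1$, because $\Phi^{-1}(L_v)$ is an affine space. It is zero for $k=2$ by \eqref{eq:zero}.

For $k=3$, note that the algebra of a fibre of $\Phi$ is spanned by $1,x,y$. Checking associativity, one finds that it has length three exactly when $u_5=\dots=u_{10}=0$ and the last six target coordinates are
$$(-u_2u_4,\ u_2u_3,\ -u_1u_3,\ 0,\ 0,\ 0).$$
So $L_v$ contains exactly one triple point of $\Phi$, and $\mu_I(f)=\mu_4(f)=1$.

Define $f_t$ by replacing $x^2$ with $x^2+ty$ in $q$. For $t\neq0$, the germ $\ft$ has algebra $\CC[x]/(x^3)\times\CC$, so it is unstable by \eqref{eq:iso}. Hence $1\leq\mu_I(\ft)\leq\mu_I(f)=1$, and the unfolding is $\mu_I$-constant. However, the first branch of $f_t$ is a translate of $\Phi$. Its corank two point has moved to $u_2=-t$, outside $L$, and it is $0$-stable by \eqref{eq:iso}. The unfolding is good but not excellent.

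Here $c=(\kappa-2)^2$, so the inequality in Theorem \ref{thm:good} has to be strict.
\end{example}

\section{Conclusions and open problems}\label{sec:open}

In corank one, which is the setting of Houston's conjecture, the Main Theorem covers every pair of dimensions. In higher corank it settles goodness and the weak Mond conjecture in all the nice dimensions. Two questions are not answered here.

In nice dimensions with $c\mid p$ and $c\geq8$ we have $\kappa\leq7$. So Theorem \ref{thm:good} gives excellence in any corank for all but finitely many nice pairs with $c\mid p$, and in particular whenever $c>25$. Example \ref{ex:corank2} shows that there are exceptions.

\begin{oproblem}
Among the nice pairs with $c\mid p$ and $c\leq(\kappa-2)^2$, find those where $\mu_I$-constant unfoldings of unstable germs of any corank are excellent.
\end{oproblem}

Outside the nice dimensions, a germ of higher corank need not have a stable perturbation. When it has one, our proof of Theorem \ref{thm:wmc} still does not apply, since it uses the weighted homogeneity of stable germs and the bound on $p-7c$.

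\begin{oproblem}
Let $c\mid p$ and let $(n,p)$ be outside the nice dimensions. Is an $\eqA$-finite germ stable if it has a stable perturbation with contractible image?
\end{oproblem}

\end{document}
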